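\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\rst{{\rm rist}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}
\title{\Large\bf On a theorem of Garrido and Wilson about branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garrido and Wilson determined how a normal subgroup of a subgroup of finite index in a branch group meets the derived subgroups of the rigid stabilizers of deep layers. We deduce their theorem from one commutator identity and a count of vertices. The proof needs no earlier results on branch groups, and it applies to every group that is transitive on the layers of the tree.
\end{abstract}

\section{Introduction}

Much of the theory of branch groups rests on a theorem of Grigorchuk \cite[Theorem 4]{Gri}, which exhibits a large and explicit subgroup inside each non-trivial normal subgroup. Garrido and Wilson \cite{GW} extended it to normal subgroups of subgroups of finite index, and so obtained an obstruction to abstract commensurability. Their theorem has since been used, for example, in the study of finitely generated subgroups \cite{FGLN}. Our purpose is to give a short proof of it directly from the definitions.

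Throughout, $T$ is a rooted tree and $L_n$ is its $n$th {\em layer}, consisting of the vertices at distance $n$ from the root. We assume that all vertices of $L_n$ have the same finite number $m_n\geq2$ of children, so that $|L_n|\geq2^n$. The subtree formed by a vertex $v$ and its descendants is denoted by $T_v$.

Let $G$ be a group of automorphisms of the rooted tree $T$. The {\em rigid stabilizer} $\rst_G(v)$ consists of the elements of $G$ that move only vertices of $T_v$. For $X\subseteq L_n$, the subgroups $\rst_G(v)$ with $v\in X$ generate their direct product $\rst_G(X)$, and we abbreviate $\rst_G(L_n)$ to $\rst_G(n)$. We call $G$ {\em level-transitive} if it is transitive on every layer, and a {\em branch group} if, in addition, every $\rst_G(n)$ has finite index in $G$. Grigorchuk's theorem asserts that each non-trivial normal subgroup of a branch group contains one of the derived subgroups $\rst_G(n)'$. Its extension \cite[Theorem 1.2]{GW} is as follows.

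\begin{thm}[Garrido and Wilson]\label{GW}
Let $G$ be a branch group on $T$ and let $K\triangleleft H\leq G$, with $|G:H|$ finite. If $n$ is large enough, then some union $X$ of $H$-orbits in $L_n$ satisfies
\begin{equation}\label{one}
K\cap\rst_G(n)'=\rst_G(X)',
\end{equation}
and indeed
\begin{equation}\label{two}
\rst_G(X)'\leq K\quad\hbox{and}\quad K\cap\rst_G(L_n\setminus X)=[K,\rst_G(L_n\setminus X)]=1.
\end{equation}
\end{thm}

We prove it in the following form, which identifies $X$ and makes no assumption about the rigid stabilizers.

\begin{thm}\label{main}
Let $G$ be level-transitive on $T$ and let $K\triangleleft H\leq G$, with $|G:H|$ finite. Write $X_n$ for the set of vertices of $L_n$ moved by some element of $K$. Then $X_n$ is a union of $H$-orbits, and \eqref{one} and \eqref{two} hold with $X=X_n$ for all large enough $n$.
\end{thm}

The proof in \cite{GW} is an induction on the length of chains of normal subgroups of $H$ with no virtually soluble factors. It requires a bound for these lengths, Grigorchuk's theorem, and the absence of non-trivial virtually soluble normal subgroups in $H$. We use none of these.

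Like the earlier arguments, ours starts from the double commutator identity, which goes back to Higman \cite{Hig} and underlies Grigorchuk's theorem: if $k$ moves $v$, then
\begin{equation}\label{double}
[[k,x],y]=[x,y]\quad\hbox{for all }x,y\in\rst_G(v).
\end{equation}
For $k\in K$ this gives $[x,y]\in K$, provided that $x$ and $y$ normalize $K$. The proviso is the real difficulty, because $H$ need not contain any $\rst_G(n)$; see \cite{BSZ}.

The closest earlier argument that we know is due to Francoeur \cite[Lemma 2.13]{Fra}, for the case in which $K$ meets every $\rst_G(v)$ non-trivially. He applies \eqref{double} three times, on successively deeper layers, to obtain first $\rst_G(l)'\leq H$, then $\rst_G(m)''\leq K$, and finally $\rst_G(n)'\leq\rst_G(m)''$. The last step needs a separate proof that $\rst_G(m)''\neq1$. One could reach Theorem \ref{GW} by combining this method with the fact that, in a branch group, a subnormal subgroup with finitely many conjugates has clopen support in the boundary of $T$; see Fari\~na-Asategui and Grigorchuk \cite[Proposition 4.3]{FG}. The connection between $X$ and the support of $K$ also appears in \cite[Section 3.2]{FGLN}, as a consequence of Theorem \ref{GW}.

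We avoid this descent altogether. In the left-hand side of \eqref{double} we replace $x$ and $y$ by $[g,x]$ and $[h,y]$, with $g,h$ in the normal core of $H$. These elements do normalize $K$, and for suitable $g,h$ the value is still $[x,y]$. Commutating with an element that displaces a support is a familiar device in proofs of simplicity; its effect here is to give $\rst_G(v)'\leq K$ in one step, at the vertex $v$ itself. What remains is a count of vertices, a variant of the count of orbits in \cite[Remark 2.1]{GW}.

The whole proof is in Section \ref{proof}. In Section \ref{application} we illustrate the extra generality of Theorem \ref{main}.

\section{Preliminaries and proof of Theorem \ref{main}}\label{proof}

\noindent{\bf Notation.} \ Groups act on the right. We write $x^g=g^{-1}xg$ and $x^{-g}=(x^g)^{-1}$, and $[g,x]=g^{-1}g^x=x^{-g}x$. Thus $\rst_G(v)^g=\rst_G(vg)$ for $g\in G$.
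\medskip

Transitivity and finiteness of index are used only through the following standard observation.

\begin{rem}\label{orbits}
Suppose that $G$ is level-transitive and that $N\triangleleft G$ has finite index $d$. The $N$-orbits in $L_n$ are permuted transitively by $G/N$, so they all have the same size and their number divides $d$. Hence this size is a positive integer multiple of $|L_n|/d$.
\end{rem}

The next lemma holds for an arbitrary group $G$ of automorphisms of $T$.

\begin{lem}\label{key}
Let $N\triangleleft G$, and let $K$ be a subgroup of $G$ normalized by $N$. If $K$ moves a vertex $v$ whose $N$-orbit has more than four elements, then $\rst_G(v)'\leq K$.
\end{lem}

\begin{proof}
Take $k\in K$ with $vk\neq v$. The size of the orbit allows us to choose first $g\in N$ and then $h\in N$ with
$$vg\notin\{v,\,vk^{-1}\}\quad\hbox{and}\quad vh\notin\{v,\,vk,\,vg,\,vgk\}.$$
Let $x,y\in\rst_G(v)$. The elements $a=[g,x]$ and $b=[h,y]$ lie in $N$, and so they normalize $K$. Hence $K$ contains $c=[k,a]$, and also $[c,b]$. Now
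$$c=x^{-k}\,x^{gk}\,x^{-g}\,x\quad\hbox{and}\quad b=y^{-h}\,y$$
belong to the direct product of the groups $\rst_G(w)$ with $w$ in the layer of $v$. The first three factors of $c$ lie in the coordinates $vk$, $vgk$, $vg$, none of which is $v$ or $vh$. Thus $c$ has component $x$ at $v$ and component $1$ at $vh$, while $b$ has component $y$ at $v$ and component $1$ at each vertex other than $v$ and $vh$. Computing componentwise, we obtain $[x,y]=[c,b]\in K$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Let $N=\bigcap_{g\in G}H^g$; this is a normal subgroup of $G$ of finite index, say $d$. Since $H$ normalizes $K$, each $X_n$ is a union of $H$-orbits, and hence of $N$-orbits. By Remark \ref{orbits}, the proportion $|X_n|/|L_n|$ is one of $0,1/d,\dots,d/d$. It is non-decreasing in $n$, because the children of a moved vertex are moved. So there is an integer $n_0$, with $|L_{n_0}|>4d$, such that the proportion is constant for $n\geq n_0$. Fix $n\geq n_0$ and put $X=X_n$.

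By Remark \ref{orbits} again, every $N$-orbit in $L_n$ has more than four elements. Lemma \ref{key}, applied to each $v\in X$, gives $\rst_G(X)'\leq K$.

For $m>n$, the descendants of $X$ in $L_m$ lie in $X_m$ and make up the same proportion of $L_m$ as $X_m$ does; so they form the whole of $X_m$. Therefore $K$ fixes every vertex of $T_v$ for each $v\in L_n\setminus X$. Thus $K$ and $\rst_G(L_n\setminus X)$ move disjoint sets of vertices, and so they commute and intersect trivially. This proves \eqref{two}.

Finally, $K$ contains the first factor of $\rst_G(n)'=\rst_G(X)'\times\rst_G(L_n\setminus X)'$ and meets the second trivially, and this gives \eqref{one}.
\end{proof}

Since branch groups are level-transitive, Theorem \ref{GW} is now proved too.

\section{An application: weakly branch groups}\label{application}

A level-transitive group $G$ is {\em weakly branch} if $\rst_G(v)\neq1$ for every vertex $v$. The results on commensurability in \cite{GW} depend on the invariant $b(H)$, the supremum of the sizes of finite families of infinite normal subgroups of $H$ that generate their direct product. With Theorem \ref{main} in place of Theorem \ref{GW}, the calculation of $b(H)$ in \cite[Corollary 3.1]{GW} carries over to weakly branch groups.

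\begin{cor}
If $H$ has finite index in a weakly branch group $G$ on $T$, then $b(H)$ is the number of $H$-orbits in $L_n$ for all large enough $n$.
\end{cor}

\begin{proof}
Given a vertex $v$, take $1\neq x\in\rst_G(v)$, a vertex $u$ moved by $x$, and $1\neq y\in\rst_G(u)$. Then $[x,y]=y^{-x}y$ is a non-trivial element of $\rst_G(v)'$. Applying this to all descendants of $v$ in arbitrarily deep layers, we see that $\rst_G(v)'$ is infinite.

The number of $H$-orbits in $L_n$ is non-decreasing and at most $|G:H|$; let $s$ be its eventual value. For large $n$ the group $H$ moves every vertex of $L_n$, by Remark \ref{orbits} applied to its normal core, and so Theorem \ref{main} with $K=H$ gives $\rst_G(n)'\leq H$. The subgroups $\rst_G(Y)'$, with $Y$ an $H$-orbit in $L_n$, now show that $b(H)\geq s$.

Conversely, suppose that $K_1\times\dots\times K_r\leq H$, with each $K_i$ infinite and normal in $H$. For large $n$, the vertices of $L_n$ moved by $K_i$ form a non-empty union $Y_i$ of $H$-orbits with $\rst_G(Y_i)'\leq K_i$. As no $\rst_G(v)'$ is trivial, the sets $Y_i$ are pairwise disjoint. Hence $r\leq s$.
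\end{proof}

\end{document}
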